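# Stabilizing ring dark solitons in three-dimensional Bose-Einstein condensates over arbitrarily long ranges of the chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ring dark soliton of a harmonically trapped three-dimensional condensate is unstable. Gaussian barriers were found numerically to stabilize it in windows of the chemical potential of width at most about 0.05, next to the linear limit. We prove that the window can be made arbitrarily long. For any compact interval above the linear limit, one fixed smooth potential, supported arbitrarily close to the dark surface, makes the ring linearly stable throughout the interval and against all three-dimensional perturbations. The dark surface may be a cylinder or may be bent. With a potential that depends only on the distance from the axis, we obtain stability outside a set of arbitrarily small measure. We also find the linear limit of the free ring, and two of its growth rates, in closed form.

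## I. Introduction

Dark solitons are among the basic excitations of repulsive Bose-Einstein condensates. In more than one dimension they tend to bend and decay into vortices [2]. The ring dark soliton (RDS) is a standard example [3], and much effort has gone into suppressing its decay. A repulsive barrier can stabilize a dark stripe [4]. It can also stabilize the two-dimensional ring, provided its height is adjusted so that the state remains near its linear limit [5].

Wang, Kevrekidis and Babaev [1] studied the three-dimensional RDS in an isotropic trap. They found numerically that it is unstable from its linear limit $\mu=7/2$ onward. A cylindrical Gaussian barrier stabilized it for approximately $3.64<\mu<3.665$, and a stronger one for $3.78<\mu<3.83$. They raised the possibility of widening this range. Later work has greatly enlarged the catalogue of stationary states [6,7], but we know of no result that gives a window of prescribed length.

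Our aim is to show that such windows exist. The main difficulty is that a single potential must serve for every $\mu$ in the interval. A state with a node always has directions of negative energy. A stable one therefore has anomalous modes, and these cause instability when their frequencies sweep through the sound spectrum.

We give two constructions.

- In Theorem 1 the node is pinned by a thin wall, except inside one short narrow tube. The only anomalous mode is the motion of the soliton in that tube. Its frequency stays below the sound spectrum over the whole interval.
- In Theorem 2 the potential is purely cylindrical, as in Ref. [1]. Resonances then occur, but they are confined to a set of small measure.

Several ingredients are borrowed. Narrow channels are known to suppress snaking [8]. The elliptic dark solitons and their stability are treated in Refs. [9,10]. Szirmai, Mazzarella and Salasnich [11] showed that a level inside a barrier can reverse the sign of the tunneling, which is the mechanism behind Theorem 2. Our stability criterion is a version of the Krein index count [12] in its graphical form [13]. Delta potentials on nodal sets were used for linear problems in Ref. [14].

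Section II sets up the model and two general tools. Section III contains the results and their proofs, and Sec. IV discusses their scope. The work is entirely analytical.

## II. Model and methods

### A. The Gross-Pitaevskii equation

We consider

$$
i\psi_t=(H+W+|\psi|^2-\mu)\psi,\qquad H=-\tfrac12\nabla^2+V,\qquad V=\tfrac12(\rho^2+\kappa^2z^2), \tag{1}
$$

where $\rho^2=x^2+y^2$, $\kappa>0$, and $W$ is the added potential. The energy space is $X=\{u\in H^1(\mathbb R^3):|\mathbf x|u\in L^2\}$. Unmarked norms are $L^2$ norms.

For a real stationary state $\psi$, define

$$
L_-=H+W+\psi^2-\mu,\qquad L_+=L_-+2\psi^2,
$$

$$
T(\omega)=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix}-\omega\sigma,\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

Let $\xi=(p,v)$ consist of the sum and the difference of the two Bogolyubov amplitudes. The linearization of Eq. (1) is $i\xi_t=\sigma T(0)\xi$. Thus $\lambda=-i\omega$ is a Bogolyubov-de Gennes (BdG) eigenvalue exactly when $T(\omega)$ has a kernel. The energy $\mathcal H[\xi]=\langle\xi,T(0)\xi\rangle$ is conserved, and $\xi_0=(0,\psi)$ is the phase mode.

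We call $\psi$ **linearly stable** if every solution of the linearized equation stays bounded in $X\times X$ modulo multiples of $\xi_0$. In particular, all BdG eigenvalues are then imaginary. An anomalous mode is a mode with $\omega>0$ and $\mathcal H<0$.

We write $L[u]$ for the quadratic form of $L$ and $E_j(L)$ for its $j$th eigenvalue. The numbers of negative and of nonpositive eigenvalues are $n_<(L)$ and $n_\le(L)$.

We need some standard facts about ground states. Let $W=0$, let $\Omega$ be open and connected, and let $\mu$ exceed the lowest Dirichlet eigenvalue of $H$ on $\Omega$. There is then a unique positive Dirichlet solution $\psi_\Omega$, and it minimizes the energy (cf. Ref. [15]). For this state $L_+>0$, and $L_-\ge0$ with kernel spanned by $\psi_\Omega$. Hence $\psi_\Omega$ and the gap $\omega_\Omega=E_2(T(0))>0$ depend continuously on $\mu$. Testing with $(t\psi_\Omega,\psi_\Omega)$ for small $t>0$ gives

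$$
n_<(T(\omega))=n_\le(T(\omega))=1\qquad(0<\omega<\omega_\Omega). \tag{2}
$$

If subdomains exhaust $\Omega$, their ground states form a minimizing sequence. They therefore converge to $\psi_\Omega$ in $X$, locally uniformly in $\mu$.

Now let $\Sigma$ be a smooth, properly embedded surface that divides space into two connected regions $\Omega_1$ and $\Omega_2$. Let $\mu_\Sigma$ be the larger of their lowest Dirichlet eigenvalues. For $\mu>\mu_\Sigma$, the dark soliton pinned on $\Sigma$ is

$$
\Psi_\mu=\psi_{\Omega_1}-\psi_{\Omega_2}.
$$

There are two cases of particular interest.

- For a cylinder, $\Psi_\mu$ is the straight RDS. For the cylinder $\rho=1$ we have $\mu_\Sigma=3+\kappa/2$, because $(\rho^2-1)e^{-(\rho^2+\kappa z^2)/2}$ has one sign on each side. This is $7/2$ in the isotropic trap.
- If $\Sigma$ is the regular nodal surface of a free, bent RDS with two nodal domains at $\mu=\mu_*$, then by uniqueness $\Psi_{\mu_*}$ is that RDS.

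### B. A counting criterion for stability

**Lemma 1.** *Let $\psi\neq0$ be a real stationary state and let $n\ge1$. Assume the following.*

*(S1) $E_n(L_+)<0<E_{n+1}(L_+)$ and $E_{n+2}(L_-)>0$.*

*(S2) There are finitely many disjoint intervals $[\omega_k^-,\omega_k^+]\subset(0,\infty)$ such that*

$$
\sum_k\big[n_<(T(\omega_k^-))-n_\le(T(\omega_k^+))\big]\ge n .
$$

*Then $\psi$ is linearly stable and has exactly $n$ anomalous modes.*

*Proof.* Since $L_-\le L_+$ and $L_-\psi=0$, condition (S1) shows that $T(0)$ has $2n$ negative eigenvalues and kernel $\mathbb C\xi_0$. So $\mathcal H$ cannot be nonpositive on a space of dimension $2n+2$.

The family $T(\omega)$ is self-adjoint and analytic, with compact resolvent. It therefore has analytic eigenvalues $\tau_j(\omega)$ and analytic orthonormal eigenvectors $\xi_j(\omega)$ for real $\omega$ [16, Thm. VII.3.9]. Self-adjointness gives

$$
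(\omega'-\omega)\langle\xi_i(\omega),\sigma\xi_j(\omega')\rangle=[\tau_i(\omega)-\tau_j(\omega')]\,\langle\xi_i(\omega),\xi_j(\omega')\rangle. \tag{3}
$$

By (S2), there are at least $n$ crossings at which a branch $\tau$ passes from negative to positive values at some $\nu>0$. Choose $n$ of them. Each gives a mode $\xi(\nu)$ of frequency $\nu$, and the reflection $(p,v)\mapsto(p,-v)$ gives a mode of frequency $-\nu$.

Let $\mathcal N$ be the span of these $2n$ modes and $\xi_0$. By Eq. (3), the spanning vectors are mutually $\mathcal H$-orthogonal, and

$$
\mathcal H[\xi(\nu)]=\nu\langle\xi(\nu),\sigma\xi(\nu)\rangle=-\nu\tau'(\nu)\le0 .
$$

Suppose $\tau'(\nu)=0$ at one of the crossings. Since $\tau$ changes sign upward, $\tau=c(\omega-\nu)^3+\dots$ with $c\ge0$. Put $\eta=\xi'(\nu)$. Then $(\sigma T(0)-\nu)\eta=\xi(\nu)$, so $\eta\notin\mathcal N$. Expanding Eq. (3) about $\nu$ gives $\langle\eta,\sigma\zeta\rangle=0$ for all $\zeta\in\mathcal N$, and $\langle\eta,\sigma\eta\rangle=-c$. Hence $\eta$ is $\mathcal H$-orthogonal to $\mathcal N$, and $\mathcal H[\eta]=-\nu c\le0$. This produces a nonpositive space of dimension $2n+2$, which is impossible.

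Thus $\mathcal H$ is negative definite on the span of the $2n$ modes, where the motion is quasiperiodic. The $\mathcal H$-orthogonal complement of this span is invariant. On it $\mathcal H\ge0$, with null space $\mathbb C\xi_0$. Compactness of the embedding $X\subset L^2$ then gives $\mathcal H[\xi]\ge c'\,\mathrm{dist}_X(\xi,\mathbb C\xi_0)^2$ there. Conservation of $\mathcal H$ completes the proof. ∎

Conditions (S1) and (S2) are strict inequalities for finitely many eigenvalues of self-adjoint operators. This allows us to verify them in idealized limits.

### C. From ideal walls to smooth potentials

Let $\mathcal X$ be a closed subspace of $X$, or $H_0^1$ of a bounded domain. Let $q$ be the form of the linear part of the stationary equation, with $q+c\|\cdot\|^2$ equivalent to the squared norm of $\mathcal X$.

Let $w_N$ be an increasing family of bounded nonnegative forms such that $\sup_Nw_N[u]$ is either $0$ or $\infty$ for every $u$. Let $\mathcal X_\infty$ be the subspace on which they all vanish. The limit problem is the stationary equation for $q$ on $\mathcal X_\infty$.

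**Lemma 2.** *(a) Let $\psi_\mu$ be a continuous family of real solutions of the limit problem, for $\mu$ in a compact set, with $L_+$ invertible. For large $N$, the problem for $q+w_N$ has a locally unique continuous family of solutions, converging uniformly to $\psi_\mu$ in $\mathcal X$. Along any sequence $(N,\mu_N)\to(\infty,\mu)$, each eigenvalue of $L_\pm$ and of $T(\omega)$ converges to that of the limit problem. Normalized eigenfunctions converge in $\mathcal X$ along subsequences.*

*(b) Let $W$ be a signed measure with $\int|u|^2\,d|W|\le C\|u\|_{H^{3/4}}^2$. The same conclusions hold in $X$ when $W$ is approximated by its convolutions with radial mollifiers.*

*Proof.* (a) Let $R_N:L^2\to\mathcal X$ be the solution operator of $q+w_N+c$. Suppose $F_N\rightharpoonup F$ in $L^2$. Then $u_N=R_NF_N$ is bounded, and any weak limit $u$ lies in $\mathcal X_\infty$ and equals $R_\infty F$. Moreover,

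$$
(q+w_N+c)[u_N]=\langle F_N,u_N\rangle\to\langle F,u\rangle=(q+c)[u],
$$

so the convergence is strong. Therefore $R_N\to R_\infty$ in operator norm.

The stationary equation reads $u=R_N((c+\mu)u-u^3)$. Its derivative at the limit is the identity minus a compact operator, and it is injective because $L_+$ is invertible. The implicit function theorem gives the solutions. The multipliers $\psi^2$ converge in $L^3$, hence as operators from $\mathcal X$ to $L^2$. So the resolvents of $L_\pm$ and $T(\omega)$ converge in norm, which gives the remaining statements.

(b) We have $\|u(\cdot+\mathbf y)-u\|_{H^{3/4}}\le C|\mathbf y|^{1/4}\|u\|_{H^1}$. Mollification on the scale $\epsilon$ therefore changes the form of $W$ by $O(\epsilon^{1/4})$ in norm on $X$. Now apply the implicit function theorem from $X$ to $X^*$, and the min-max principle. ∎

By compactness, if (S1) and (S2) hold for the limit problem at every $\mu$ in a compact set, they hold on that whole set for all sufficiently good approximations. By the trace theorem, part (b) covers bounded potentials and delta walls on straight cylinders or on compact pieces of smooth surfaces.

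## III. Results

### A. Basic properties of the RDS

We first describe the state that is to be stabilized. Take $W=0$ and $\kappa=1$. Reference [1] observed that perturbation theory about $|200\rangle+|020\rangle$ fails, and replaced it by a numerical extrapolation. The correct limit must solve the degenerate bifurcation equation [7], which can be solved here explicitly.

The axisymmetric states at $\mu=7/2$ form a plane. We parametrize its normalized elements as

$$
\phi_t\propto\left[\rho^2-1+t\left(z^2-\tfrac12\right)\right]e^{-|\mathbf x|^2/2}.
$$

With $c_0=(2\pi)^{-3/2}$, Gaussian integration gives

$$
\mu_1(t)=\int\phi_t^4=c_0\,\frac{128+64t+144t^2-8t^3+41t^4}{64(2+t^2)^2}.
$$

The bifurcation equation $\mu_1'(t)=0$ is

$$
(t-1)(t^3+6t^2-24t-16)=0.
$$

The ring corresponds to the simple root $t_*=-0.5886\ldots$. Its nodal surface is the hyperboloid $\rho^2+t_*z^2=1+t_*/2$, so it is already bent in the limit. Since the root is simple, Lyapunov-Schmidt reduction gives a branch $\psi=\sqrt\epsilon\,(\phi_{t_*}+O(\epsilon))$ with $\mu=7/2+\epsilon\mu_1(t_*)$.

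Let $\chi_0$ be the normalized axisymmetric state of this level orthogonal to $\phi_t$. Let $\chi_2$ be a normalized state of the level with azimuthal number $2$. The overlaps $J_m=\int\phi_t^2|\chi_m|^2$ are

$$
J_0=c_0\frac{24-20t+25t^2+10t^3+6t^4}{32(2+t^2)^2},\qquad J_2=c_0\frac{16-4t+3t^2}{32(2+t^2)}.
$$

At $t=t_*$, each $\chi_m$ is an eigenvector of both $L_-$ and $L_+$ projected on the level. The first-order eigenvalues are $\epsilon(J_m-\mu_1)$ and $\epsilon(3J_m-\mu_1)$. Degenerate perturbation theory gives the growth rates

$$
\lambda_m=\epsilon\sqrt{(\mu_1-J_m)(3J_m-\mu_1)}+o(\epsilon).
$$

These formulas give $\mu_1\approx0.02645$, $\lambda_0\approx0.01483\,\epsilon$ and $\lambda_2\approx0.01512\,\epsilon$. The first and last agree with the extrapolated values $0.02645$ and $0.01512$ of Ref. [1]. This proves the immediate instability of the free ring and identifies the extrapolated rate with the quadrupolar mode.

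### B. Stabilization over an entire interval

**Theorem 1.** *Let $\Sigma$ be as in Sec. II A, let $I\subset(\mu_\Sigma,\infty)$ be a compact interval, and let $\delta>0$. There are a real potential $W\in C_c^\infty(\mathbb R^3)$, supported within distance $\delta$ of $\Sigma$, and a continuous branch of real stationary states $\psi_\mu$ of Eq. (1), such that for every $\mu\in I$:*

1. *$\|\psi_\mu-\Psi_\mu\|<\delta$, and $\psi_\mu$ has exactly two nodal domains;*
2. *$\psi_\mu$ is linearly stable and has exactly one anomalous mode.*

*These properties persist under sufficiently small bounded changes of $W$.*

For example, in the isotropic trap one potential near the cylinder $\rho=1$ stabilizes the ring for all $3.6\le\mu\le16$. The upper endpoint can be replaced by any larger number. Since $\Psi_\mu$ does not depend on $W$, large $\mu$ here really means high density.

The proof rests on a property of a one-dimensional soliton in a long box. Let $f$ be the odd solution of

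$$
-\tfrac12f''+f^3=f,\qquad f(\pm a)=0,
$$

that is positive on $(0,a)$. It is a Jacobi sn function [9], and its only maximum on $(0,a)$ is at $a/2$. Here $L_-=-\frac12\partial_x^2+f^2-1$ and $L_+=L_-+2f^2$, with Dirichlet conditions.

**Lemma 3.** *For large $a$, we have $E_1(L_+)<0<E_2(L_+)$ and $E_2(L_-)=0<E_3(L_-)$. Moreover $n_<(T(\omega))\ge3$ for all sufficiently small $\omega>0$, while $n_\le(T(a^{-3}))\le2$.*

*Proof.* The claim about $L_-$ follows from Sturm's theorem. The function $f'$ solves $L_+f'=0$ and vanishes at $\pm a/2$, so $E_1(L_+)<0$.

The first integral is $f'^2=(1-f^2)^2-b^2$. The logarithmic asymptotics of the elliptic period give $b=O(e^{-a})$. On $[0,a/2]$ we have $1-f^2-b\le f'\le1-f^2$, and so

$$
f^2=1-h+O(e^{-a}),\qquad h=\operatorname{sech}^2x .
$$

The operator $-\frac12\partial_x^2+2-3h$ on the line has spectrum $\{0\}\cup\{3/2\}\cup[2,\infty)$. Its zero mode is $h$, and the eigenfunction at $3/2$ is odd. Localizing near $0$ and near $\pm a$ with cutoffs of width proportional to $a$ gives $E_2(L_+)\ge1$ for large $a$.

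A cutoff of $h$ is an approximate zero mode of $L_+$ with exponentially small error. Hence $\epsilon_0=-E_1(L_+)$ is exponentially small. We now separate even and odd functions and work on $(0,a)$. The normalized ground state $e$ of $L_+$ is then exponentially close to $\sqrt{3/2}\,h$.

*Odd functions.* Here $L_+\ge1$ and $L_-[v]=\frac12\int f^2|(v/f)'|^2$. The function $f$ decreases away from $a/2$. So if $v(a/2)=0$, then $|v(x)|$ is at most the integral of $f|(v/f)'|$ between $a/2$ and $x$. This gives $\|v\|^2\le a^2L_-[v]$, and hence $E_2(T(0))\ge a^{-2}$ in this sector. As in Eq. (2), the sector contributes exactly one nonpositive eigenvalue for $0<\omega\le a^{-3}$, and that eigenvalue is negative.

*Even functions.* Here $T(0)$ has two negative eigenvalues, and they persist for small $\omega$. It remains to show that $T(a^{-3})$ is positive on a subspace of codimension one.

Let $\tilde v$ equal $v$ on $(0,a/2)$ and be constant beyond $a/2$. Set

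$$
\bar v=\int_0^\infty h\tilde v,\qquad
\mathcal E=\bar v^2+\int_0^{a/2}v'^2+\int_{a/2}^af^2|(v/f)'|^2 .
$$

Under the substitution $x\mapsto\tanh x$, the gap $6$ of the even Legendre spectrum becomes the inequality

$$
\int_0^\infty h\tilde v^2\le\bar v^2+\tfrac16\int_0^{a/2}v'^2 .
$$

Since $f'(a/2)=0$, the interval $(a/2,a)$ contributes exactly $\frac12\int_{a/2}^af^2|(v/f)'|^2$ to $L_-[v]$. Therefore

$$
L_-[v]+2\bar v^2\ge\tfrac13\mathcal E-Ce^{-a}\|v\|^2 . \tag{4}
$$

Cauchy-Schwarz on $(0,a/2)$ and the monotonicity of $f$ on $(a/2,a)$ give $\sup v^2\le Ca\mathcal E$. Thus $\|v\|^2\le Ca^2\mathcal E$. Also, $\langle e,v\rangle^2$ differs from $\frac32\bar v^2$ by an exponentially small multiple of $\mathcal E$.

Write $p=\alpha e+p^\perp$ with $p^\perp\perp e$, take $\omega=a^{-3}$, and impose the single constraint $\omega\alpha=-\langle e,v\rangle$. Then

$$
T(\omega)[(p,v)]\ge\tfrac12\|p^\perp\|^2+\Big(2-\frac{\epsilon_0}{\omega^2}\Big)\langle e,v\rangle^2+L_-[v]-2\omega^2\|v\|^2 .
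$$

By Eq. (4), the right side is at least $\frac12\|p^\perp\|^2+\frac14\mathcal E$ for large $a$. It is therefore positive unless $(p,v)=0$. ∎

*Proof of Theorem 1.* We choose the parameters one after another. Each choice is uniform over $I$.

**Step 1: two reservoirs.** Fix a point of $\Sigma$. Use Cartesian coordinates $(s,\mathbf y)$ centered there, with the $s$ axis normal to $\Sigma$ and pointing into $\Omega_1$. Consider the plug

$$
C=\{|s|\le\ell/2,\ |\mathbf y|\le\ell\}.
$$

For small $\ell$, it lies within $\delta/2$ of $\Sigma$, its end faces lie on opposite sides of $\Sigma$, and the reservoirs $\Omega_i\setminus C$ are connected.

Let $\psi_1,\psi_2>0$ be the Dirichlet ground states of the reservoirs. Fix $\ell$ so small that they exist throughout $I$ and $\|\psi_1-\psi_2-\Psi_\mu\|<\delta/4$. Let $\omega_*>0$ be the minimum over $I$ of their gaps in Eq. (2).

**Step 2: a soliton in a tube.** Inside the plug, take the tube $B=\{|s|<\ell/2,\ |\mathbf y|<r\}$, with Dirichlet conditions and

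$$
W=-V-e_\perp r^{-2}-U\qquad\text{in }B.
$$

Here $U$ is a constant. The number $e_\perp$ is the lowest Dirichlet eigenvalue of $-\frac12\nabla^2$ on the unit disc, with normalized positive eigenfunction $\phi_\perp$.

After rescaling $\mathbf y$ by $r$, the transverse form is $r^{-2}(-\frac12\nabla_\perp^2-e_\perp)$. It is nonnegative and increases as $r\to0$, so we are in the setting of Lemma 2(a). The limit space consists of the products $F(s)\phi_\perp$, and the limit equation is

$$
-\tfrac12F''+\gamma F^3=\Lambda F,\qquad \Lambda=\mu+U,\qquad\gamma=\int\phi_\perp^4 .
$$

It has the solution $F=\sqrt{\Lambda/\gamma}\,f(\sqrt\Lambda s)$, with $a=\ell\sqrt\Lambda/2$.

The frequency $a^{-3}$ of Lemma 3 becomes $\omega^+=\Lambda a^{-3}=4/(\ell^2a)$. Fix $U$ so large that Lemma 3 applies and $\omega^+<\omega_*$ throughout $I$. This is the step that removes all resonances, and it is possible for an interval of any length.

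For small $r$, Lemma 2(a) gives a continuous branch $u$ in the three-dimensional tube with the eigenvalue counts of Lemma 3. The counts for $T$ hold at frequencies $0<\omega^-<\omega^+<\omega_*$. Since $\|u\|=O(r)$, we can fix $r$ so that also $\|u\|<\delta/4$.

By local uniqueness, $u$ is odd in $s$. The only negative eigenvalue of $L_-$ has an even eigenfunction, so $u$ is the ground state in the odd sector. Hence $u>0$ for $s>0$.

**Step 3: coupling the tube to the reservoirs.** Work in the space

$$
\mathcal X=\{v\in X:\ v=0\text{ on }\Sigma\setminus C\text{ and in }C\setminus B\}.
$$

On the two end caps of $B$, place delta walls of strength $N$. The limit $N\to\infty$ is the decoupled problem, with solution $\psi_1+u-\psi_2$.

In the decoupled problem, $L_+$ is invertible and has one negative eigenvalue. The operator $L_-$ has one negative eigenvalue, and its kernel is spanned by $\psi_1$, $u$ and $\psi_2$. By Eq. (2) and Step 2,

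$$
n_<(T(\omega^-))\ge5,\qquad n_\le(T(\omega^+))\le4 .
$$

Lemma 2(a) gives solutions $\psi_N$ for large $N$. They satisfy (S1) and (S2) with $n=1$, except possibly for the inequality $E_3(L_-)>0$. This inequality says that both weak links have a restoring Josephson energy. We prove it by a maximum principle.

Suppose it fails along a sequence $(N,\mu_N)\to(\infty,\mu)$. Then $L_-$ has a normalized eigenfunction $\phi_N\perp\psi_N$ with eigenvalue $\epsilon_N\le0$ and $\epsilon_N\to0$. Along a subsequence,

$$
\phi_N\to c_1\psi_1+c_0u-c_2\psi_2\neq0,\qquad c_1\|\psi_1\|^2+c_0\|u\|^2+c_2\|\psi_2\|^2=0 .
$$

Choose the sign of $\phi_N$ so that $c_0\ge0$. Then $c_1<0$ or $c_2<0$. We treat $c_1<0$; the other case is the same after changing the signs of both functions and using the other end of the tube. Fix $0<t<-c_1$.

Let $D$ consist of the first reservoir, its cap, and the part $s>\ell/4$ of the tube. In the slab $\ell/8\le s\le3\ell/8$ of the tube, elliptic estimates give $C^1$ convergence up to the lateral wall. Hopf's lemma for $u$ then shows that both $\psi_N$ and $\phi_N+t\psi_N$ are positive inside the slab for large $N$. Their negative parts on $D$, extended by zero, therefore belong to $\mathcal X$.

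*First, $\psi_N\ge0$ on $D$ for large $N$.* Its negative part $w$ on $D$ satisfies $L_-[w]=0$. If $w\ne0$ along a subsequence, then $w/\|w\|$ is bounded in $X$ and has a nonzero limit in $L^2$. This is impossible, because a subsequence of $\psi_N$ converges almost everywhere on $D$ to a positive function. By the strong maximum principle, $\psi_N>0$ on $D$ away from the cap.

*Second, $L_-[w]\ge0$ for every $w\in\mathcal X$ that vanishes outside $D$.* It suffices to consider bounded $w$. Testing $L_-\psi_N=0$ with $w^2/(\psi_N+\epsilon)$ gives

$$
L_-[w]\ge\int_D\frac{\epsilon\,w^2}{\psi_N+\epsilon}\,(V+W+\psi_N^2-\mu_N),
$$

where $W$ denotes the bounded part of the potential and the nonnegative cap term has been dropped. The right side tends to zero with $\epsilon$.

*Finally,* let $w=\max(-\phi_N-t\psi_N,0)$ on $D$, and $w=0$ elsewhere. Where $w>0$ we have $\phi_N<0$. Testing $L_-(\phi_N+t\psi_N)=\epsilon_N\phi_N$ with $w$ gives

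$$
L_-[w]=-\epsilon_N\int\phi_Nw\le0 .
$$

So $w$ minimizes the nonnegative form of the previous paragraph, and it solves $L_-w=0$ in $D$. It vanishes in the slab, hence in the tube by unique continuation. Its trace on the cap is then zero, so the delta term drops out, and unique continuation gives $w=0$ in the reservoir too. This contradicts $w\to|c_1+t|\psi_1$.

We can therefore fix $N$ so that (S1) and (S2) hold throughout $I$, and $\psi_N$ is within $\delta/4$ of the decoupled state.

**Step 4: a smooth potential.** Replace the constraints defining $\mathcal X$ by a potential of height $M$ in $C\setminus B$ and a delta wall of strength $M$ on $(\Sigma\setminus C)\cap\{|\mathbf x|\le M\}$. By Lemma 2(a), conditions (S1) and (S2) persist throughout $I$ for large $M$. By Lemma 2(b), they persist after mollification on a small scale. These two approximations can be made to change the state by less than $\delta/4$.

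The resulting $W$ is smooth, compactly supported, and supported within $\delta$ of $\Sigma$. Lemma 1 gives stability with one anomalous mode. The state is the second eigenfunction of $L_-$, so it has exactly two nodal domains by Courant's theorem. A small bounded change of $W$ is a small change of its form, so the argument of Lemma 2(b) gives the persistence statement. ∎

### C. Stabilization by a purely cylindrical potential

The tube breaks the rotational symmetry of the potential. If we require $W=W(\rho)$, we can still cover almost all of any interval.

**Theorem 2.** *Let $\Sigma$ be the cylinder $\rho=\rho_0$, let $I\subset(\mu_\Sigma,\infty)$ be a compact interval, and let $\delta>0$. There are a smooth potential $W(\rho)$, supported in $|\rho-\rho_0|<\delta$, and a finite union of intervals $G\subset I$ with $|I\setminus G|<\delta$, with the following property. For every $\mu\in G$, Eq. (1) has a real, axisymmetric, linearly stable stationary state $\psi_\mu$ with $\|\psi_\mu-\Psi_\mu\|<\delta$.*

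*Proof.* Put $\rho_1=\rho_0-d/2$ and $\rho_2=\rho_0+d/2$, and let $S$ be the shell $\rho_1<\rho<\rho_2$. We use two barriers with a well between them:

$$
W=N\delta(\rho-\rho_1)+N\delta(\rho-\rho_2)+\Big(\frac1{8\rho^2}-\frac{\rho^2}2-U\Big)\mathbf 1_S,\qquad U=\frac{9\pi^2}{8d^2}+\beta,
$$

with $0\le\beta\le1$. Let $\psi_1,\psi_2>0$ be the Dirichlet ground states on $\rho<\rho_1$ and $\rho>\rho_2$. At $N=\infty$ we take the solution $\psi_1-\psi_2$, which leaves the shell empty. It tends to $\Psi_\mu$ uniformly on $I$ as $d\to0$.

Let $H_S$ be the Dirichlet operator in the shell, including the well. An axisymmetric solution of $(H+W-\mu)y=0$ in $S$ has the form $y=\rho^{-1/2}\sum_lY_l(\rho)\varphi_l(z)$, where the $\varphi_l$ are the normalized oscillator states in $z$. The coefficients satisfy

$$
Y_l''+k_l^2Y_l=0,\qquad k_l^2=2\left[U+\mu-\kappa\left(l+\tfrac12\right)\right]. \tag{5}
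$$

**Step 1: the sign of the transmission.** Let $g_i(z)=\sqrt{\rho_i}\,|\partial_\rho\psi_i(\rho_i,z)|$, with coefficients $g_{il}$ in the basis $\varphi_l$. Define

$$
K=\sum_lg_{1l}\,g_{2l}\,\frac{k_l}{\sin k_ld}.
$$

We show that $K<0$ on most of $I$.

The maximum principle gives $\psi_i^2\le\mu$. Comparison with $e^{-|\mathbf x|}$ outside a fixed ball, together with boundary Schauder estimates, bounds $g_i$ in the Schwartz space, uniformly for $\mu\in I$ and small $d$. In particular $\sum_ll^3g_{il}^2\le C$. The $g_i$ depend continuously on $(\mu,d)$, including at $d=0$, and they are positive by Hopf's lemma. Hence $\int g_1g_2\ge c>0$.

For small $d$, the only poles of $K$ near $I$ are at $k_ld=\pi$. These values of $\mu$ form a progression of spacing $\kappa$. Fix $0<\eta<1$ so that the $\eta$-neighborhood of any such progression meets $I$ in measure less than $\delta/2$. For $\mu$ outside that neighborhood,

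$$
\frac{k_ld}{\sin k_ld}=-\frac{3\pi}2+O(d)\quad(l\le1/d),\qquad
\Big|\frac{k_ld}{\sin k_ld}\Big|\le\frac C{\eta d^2}\quad(\text{all }l).
$$

The second bound also covers imaginary $k_l$. Since $\sum_{l>1/d}|g_{1l}g_{2l}|\le Cd^3$, we obtain

$$
Kd=-\frac{3\pi}2\int g_1g_2+O(d/\eta).
$$

Fix $d$ so small that this is negative for all $\beta\in[0,1]$, and so that $d<\delta$ and $\|\psi_1-\psi_2-\Psi_\mu\|<\delta/2$.

**Step 2: excluding resonances.** Let $e_\alpha$ be the eigenvalues of $H_S$, including those that are not axisymmetric. Let $T_{\rm out}$ be the operator $T$ for the two reservoirs. Call $\mu$ nonresonant if both of the following hold:

- $e_\alpha+e_{\alpha'}\ne2\mu$ for all $\alpha,\alpha'$;
- $T_{\rm out}(\mu-e_\alpha)$ is invertible whenever $e_\alpha<\mu$.

This is an open condition on $\mu$. By Eq. (2) and the analytic Fredholm theorem, $T_{\rm out}(\omega)$ is singular only for a discrete set of $\omega$. Each $e_\alpha$ is a constant minus $\beta$. So for fixed $\mu$, only countably many $\beta$ are resonant. By Fubini's theorem we can fix $\beta$ so that almost every $\mu\in I$ is nonresonant. We then choose a compact finite union of intervals $G$, with $|I\setminus G|<\delta$, on which $\mu$ is nonresonant and $K<0$.

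For $\mu\in G$, let $n$ be the number of shell levels below $\mu$. At $N=\infty$, the operator $L_+$ is invertible with $n$ negative eigenvalues. The operator $L_-$ has $n$ negative eigenvalues and a two-dimensional kernel.

The shell contributes the eigenvalues $e_\alpha-\mu\pm\omega$ to $T(\omega)$. At each positive frequency $\omega=\mu-e_\alpha$, nonresonance ensures that the only eigenvalues crossing zero are those of the form $e_\alpha-\mu+\omega$, and they cross upward. Small intervals around these frequencies give (S2).

By Lemma 2(a), there are axisymmetric solutions $\psi_N$ for large $N$. All of (S1) and (S2) then holds, except possibly $E_{n+2}(L_-)>0$.

**Step 3: the Josephson eigenvalue.** Two eigenvalues of $L_-$ tend to zero, and both lie in the axisymmetric sector. One is exactly zero. Call the other $\epsilon_N$, and scale its eigenfunction $\phi_N\perp\psi_N$ so that

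$$
\phi_N\to\|\psi_1\|^{-2}\psi_1+\|\psi_2\|^{-2}\psi_2\quad\text{in }X.
$$

We claim that, along any sequence $(N,\mu_N)\to(\infty,\mu)$ in $G$,

$$
N^2\epsilon_N\to-\frac\pi4\left(\|\psi_1\|^{-2}+\|\psi_2\|^{-2}\right)K . \tag{6}
$$

Let $u_N$ denote either $\psi_N$ or $\phi_N$, and write its limit as $c_1\psi_1+c_2\psi_2$. Let $\Gamma_i$ be the cylinder $\rho=\rho_i$. The weak eigenvalue equation and convergence in $X$ give

$$
N\int_{\partial S}u_Nv\to\frac12\sum_ic_i\int_{\Gamma_i}|\partial_\rho\psi_i|\,v, \tag{7}
$$

uniformly for $\|v\|_X\le1$.

For axisymmetric $F\in L^2(S)$, put $v=(H_S-\mu_N)^{-1}F$. In the sine-Hermite expansion of $\sqrt\rho\,v$, the eigenvalues grow like $j^2+l$, where $j$ is the radial index. It follows that $v$ and $\partial_\rho v$ have energy norm at most $C\|F\|$ in $S$. After reflection and cutoff, $\partial_nv$ is therefore the trace of a function of $X$ with norm at most $C\|F\|$. Green's formula gives

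$$
\int_SNu_NF=\int_S(\epsilon-\psi_N^2)Nu_Nv-\frac N2\int_{\partial S}u_N\,\partial_nv,
$$

where $\epsilon$ is $0$ or $\epsilon_N$, as appropriate.

Since $\psi_N\to0$ in $L^6(S)$, the first term on the right is $o(1)\|F\|\,\|Nu_N\|_{L^2(S)}$. The second is controlled by Eq. (7). Thus $Nu_N$ is bounded in $L^2(S)$. It converges weakly to the solution of Eq. (5) with boundary values $Y_l(\rho_i)=\frac12c_ig_{il}$. Caccioppoli's inequality bounds it in the energy norm on the middle third of the shell. There it converges weakly in $H^1$ and strongly in $L^2$.

Let $\chi(\rho)$ decrease smoothly from $1$ to $0$ within that middle third. The two eigenvalue equations give

$$
\epsilon_N\int\chi\psi_N\phi_N=\frac12\int\chi'\,(\psi_N\partial_\rho\phi_N-\phi_N\partial_\rho\psi_N).
$$

The integral on the left tends to $1$. Two solutions of Eq. (5) with boundary values $(A_1,A_2)$ and $(B_1,B_2)$ have Wronskian $(A_1B_2-A_2B_1)k_l/\sin k_ld$. Multiplying by $N^2$ and passing to the limit gives Eq. (6).

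Since $K<0$ on $G$, we have $\epsilon_N>0$ throughout $G$ for large $N$, which completes (S1). Fix such an $N$ and mollify. The potential remains a function of $\rho$ alone. Lemmas 2(b) and 1 finish the proof. ∎

Equation (6) also shows the role of the well. For a layer with no propagating channel, each factor $k_l/\sin k_ld$ is positive, as in an ordinary junction, whose $\pi$ state loses stability once interactions dominate the tunneling [17]. A well three quarters of a wavelength wide reverses that sign.

## IV. Conclusions and Future Challenges

We have shown that the stability window of the three-dimensional RDS in a fixed potential can cover any compact interval above the linear limit. The earlier windows had width at most about $0.05$. The result includes arbitrarily high densities, every trap aspect ratio, and bent as well as straight dark surfaces. For potentials depending only on $\rho$, it holds apart from a set of arbitrarily small measure.

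These are existence theorems for the mean-field equation, and they have clear limits. Both potentials contain an attractive part as well as high thin walls, and the tube of Theorem 1 holds a small number of atoms at high density. We give no numerical values for the required heights and widths, and we do not claim that a Gaussian barrier suffices. The stability is linear, since the states remain saddle points of the energy.

It would be useful to estimate the wall strength needed for a window of given length. It also remains open whether a purely repulsive potential can give arbitrarily long windows, and whether the exceptional set of Theorem 2 is unavoidable for cylindrical potentials.
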